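\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{note}[thm]{Note}
\newtheorem{assump}[thm]{Assumption}

\begin{document}

\title{\bf Leonard systems of higher rank,\\ the $q$-Racah type, and the Koornwinder polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\K$ be an algebraically closed field of characteristic zero. We consider two commuting families $A_1,\ldots,A_n$ and $A_1^*,\ldots,A_n^*$ of linear maps over $\K$, each of which acts on the common eigenvectors of the other by recurrences of bounded range. The eigenvectors are indexed by the lattice points of an $n$-dimensional simplex, which is large or infinite. For $n=1$ and three-term recurrences this is the setting of Leonard's theorem. We extend that theorem to higher rank as follows. We show that the eigenvalues are always exponential polynomials of bounded order. When the simplex is infinite and the exponents have no torsion, we show that $A_1,\ldots,A_n$ generate the ring of invariants of a finite group. We then consider the recurrences attached to the root system $C_n$, for $n\geq3$. Here the most general form of the eigenvalues is said to have $q$-Racah type. We show that for every system of $q$-Racah type, the transition matrix between the two eigenbases is given by the Koornwinder polynomials, up to one explicit sign twist.
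\end{abstract}

\section{Introduction}

In this paper $\K$ is an algebraically closed field of characteristic zero.

A {\it Leonard pair} consists of two linear maps $A,A^*$ on a finite-dimensional vector space, each of which is irreducible tridiagonal on an eigenbasis of the other \cite{Ter}. These are the tridiagonal pairs \cite{ITT} whose eigenspaces have dimension one. Although the definition contains no formula, it forces the eigenvalues into closed form. The most general form is
\begin{equation}\label{eq:rank1}
\theta_i=h_0+h_1q^i+h_2q^{-i}\qquad\qquad(h_1h_2\neq0),
\end{equation}
and the corresponding pairs have {\it $q$-Racah type}. By Leonard's theorem \cite{Leo,BI}, the transition matrix of a Leonard pair of this type is given by the Askey--Wilson polynomials. The form \eqref{eq:rank1} is also how quantum groups enter the subject. For instance, Bockting-Conrad \cite{BC} combines it with the double lowering operator to obtain two $U_q(\mathfrak{sl}_2)$-actions from each tridiagonal pair of $q$-Racah type.

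Tridiagonal pairs over $\K$ are classified in \cite{INT}. Much less is known when $A$ and $A^*$ are replaced by commuting families. Iliev and Terwilliger \cite{IT} proposed a notion of Leonard pair of higher rank and asked for a classification. Multivariate $P$- and $Q$-polynomial association schemes \cite{BKZZ,Bern} lead to the same kind of question. There are many examples \cite{vD2,vDS,GI,Il,BaCr}. The classification results known to us assume part of the answer: a linear grid of eigenvalues \cite{IX}, a grid of product form \cite{Ok}, or a factorization into Leonard pairs \cite{CZ}. As far as we know, no analogue of \eqref{eq:rank1} has been derived in rank greater than one, and the Koornwinder polynomials have not been characterized by their duality. The present paper does both.

We will use the following terms. Let $L$ be a free abelian group with basis $\omega_1,\ldots,\omega_n$. Let $\Lambda$ be the set of nonnegative integer combinations of this basis, and let $\ell:L\to\Z$ be the additive map with $\ell(\omega_r)=1$ for all $r$. For $1\leq N\leq\infty$ put $\Lambda_N=\{\lambda\in\Lambda\mid\ell(\lambda)\leq N\}$.

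\begin{definition}\label{def:stencil}
For $1\leq r\leq n$ let $B_r$ be a finite subset of $L$ that contains $0$ and $\pm\omega_r$. An additive map $\xi:L\to\R$ is {\it admissible} whenever $\xi(\omega_r)>0$ and $\xi(\varepsilon)\leq\xi(\omega_r)$ for all $r$ and all $\varepsilon\in B_r$. We call $B=(B_1,\ldots,B_n)$ a {\it stencil} whenever $\ell$ is admissible and some injective $\xi$ is admissible.
\end{definition}

\begin{definition}\label{def:bs}
Let $B,B^*$ be stencils. By a {\it bispectral system of rank $n$ and diameter $N$} we mean a function $u:\Lambda_N\times\Lambda_N\to\K$, together with functions $\theta_r,\theta_r^*:\Lambda_N\to\K$ $(1\leq r\leq n)$, satisfying (i)--(iv) below.
\begin{enumerate}
\item[(i)] $u(\lambda,0)=u(0,\mu)=1$ for all $\lambda,\mu$.
\item[(ii)] The maps $(\theta_1,\ldots,\theta_n)$ and $(\theta^*_1,\ldots,\theta^*_n)$ are injective.
\item[(iii)] There are scalars $p_{r,\varepsilon}(\lambda)$ and $p^*_{r,\varepsilon}(\mu)$ such that
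\begin{align}
\theta_r(\mu)\,u(\lambda,\mu)&=\sum_{\varepsilon\in B_r}p_{r,\varepsilon}(\lambda)\,u(\lambda+\varepsilon,\mu),\label{eq:rec}\\
\theta^*_r(\lambda)\,u(\lambda,\mu)&=\sum_{\varepsilon\in B^*_r}p^*_{r,\varepsilon}(\mu)\,u(\lambda,\mu+\varepsilon).\label{eq:rec*}
\end{align}
A coefficient is zero if its term has an argument outside $\Lambda_N$.
\item[(iv)] For $\varepsilon=\pm\omega_r$, both $p_{r,\varepsilon}(\lambda)$ and $p^*_{r,\varepsilon}(\lambda)$ are nonzero whenever $\lambda,\lambda+\varepsilon\in\Lambda_N$.
\end{enumerate}
\end{definition}

\begin{note}
Definition \ref{def:bs} is modeled on \cite{BKZZ}. To see the linear maps, put $P_\lambda=u(\lambda,\cdot)$ and let $V$ be the span of the $P_\lambda$. Let $A_r:V\to V$ be multiplication by $\theta_r$, and define $A_r^*:V\to V$ by
\[
(A_r^*f)(\mu)=\sum_{\varepsilon\in B_r^*}p^*_{r,\varepsilon}(\mu)f(\mu+\varepsilon).
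\]
Then $A_r^*P_\lambda=\theta_r^*(\lambda)P_\lambda$, and \eqref{eq:rec} gives the action of $A_r$ on these eigenvectors. For $n=1$ and $N<\infty$ we recover the Leonard pairs.
\end{note}

A {\it character} of $L$ is a homomorphism $L\to\K^\times$. An {\it exponential polynomial} is a finite sum $\sum g_\zeta\,\zeta$, where the $\zeta$ are distinct characters and the $g_\zeta$ are nonzero polynomial functions on $L$. The $\zeta$ are its {\it exponents}. Its {\it order} is the dimension of the span of its translates.

Our first result holds for all stencils. We show that if $N$ is infinite or sufficiently large, then
\begin{center}
\it $\theta_r$ is the restriction of an exponential polynomial of order at most $|B_r|$,
\end{center}
and likewise for $\theta_r^*$ (Theorems \ref{thm:exp} and \ref{thm:expfinite}). Our second result explains the symmetry $q\leftrightarrow q^{-1}$ in \eqref{eq:rank1}. Assume that $N=\infty$ and that the exponents of the $\theta_r$ generate a torsion-free group. Let $S$ be the algebra generated by the translates of the $\theta_r$. We obtain a finite subgroup $W$ of $GL(L)$ acting on $S$ such that
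\[
\K[\theta_1,\ldots,\theta_n]=S^W\qquad\qquad\text{(Theorem \ref{thm:W})}.
\]

We now describe our main result. Let $L=\Z^n$ with standard basis $e_1,\ldots,e_n$, and put $\omega_r=e_1+\cdots+e_r$. Then $\Lambda_N$ consists of the partitions $N\geq\lambda_1\geq\cdots\geq\lambda_n\geq0$. For $\nu\in\Z^n$ write $|\nu|=\sum_i|\nu_i|$.

\begin{definition}\label{def:LS}
By a {\it Leonard system of rank $n$} we mean a bispectral system with
\[
B_r=B_r^*=\{\varepsilon\in\{0,1,-1\}^n\mid |\varepsilon|\leq r\},
\]
for which condition (iv) holds for every $\varepsilon\in B_r$ with $|\varepsilon|=r$.
\end{definition}

Thus $A_1$ and $A_1^*$ add or remove one box, and $B_r$ is the set of lattice points in the convex hull of the Weyl group orbit of the $r$th fundamental weight of $C_n$. By Theorem \ref{thm:exp} and Note \ref{note:rank}, for $N=\infty$ the function $\theta_1$ has at most $2n$ nontrivial exponents, and at most $n$ of them are multiplicatively independent. The most general case is therefore the following.

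\begin{definition}\label{def:qR}
A Leonard system of rank $n$ has {\it $q$-Racah type} whenever each of $\theta_1,\theta_1^*$ has the form $h_0+\sum_{j=1}^{2n}h_j\zeta_j$, where $h_1,\ldots,h_{2n}$ are nonzero scalars and the $\zeta_j$ are distinct nontrivial characters, $n$ of which are multiplicatively independent.
\end{definition}

Let $n\geq3$, and let $N$ be infinite or sufficiently large. We show that for every Leonard system of $q$-Racah type there are nonzero scalars $q,t,a,b,c,d$ and a sign $\sigma$ such that
\begin{equation}\label{eq:main}
u(\lambda,\mu)=\sigma^{|\lambda||\mu|}\,
\frac{K_\lambda(at^{n-1}q^{\mu_1},\,at^{n-2}q^{\mu_2},\,\ldots,\,aq^{\mu_n})}{K_\lambda(at^{n-1},\,at^{n-2},\,\ldots,\,a)},
\end{equation}
where $K_\lambda$ is a Koornwinder polynomial with parameters $q,t,a,b,c,d$ (Theorems \ref{thm:main} and \ref{thm:mainfinite}). The sign is $1$ except for special parameters. Conversely, for generic parameters and $\sigma=1$, line \eqref{eq:main} defines a Leonard system of infinite diameter \cite{vD2,Sahi}. Its truncations are the multivariable $q$-Racah polynomials \cite{vDS}.

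We mention what is not done here. We do not classify the Leonard systems that are not of $q$-Racah type. For $n=2$ there is an additional case; see Note \ref{note:two}. Our lower bounds on a finite diameter are not explicit. The problem in \cite{IT} uses a different stencil, and we do not solve it as posed.

Several ideas below have known sources. Comparing leading terms is standard in the bispectral problem \cite{DG}, and in rank one the grid is derived from the preservation of degrees in \cite{VZ}. Rings of invariant difference operators are studied in \cite{FO}. Recognizing such operators by their poles and zeros is in the spirit of \cite{GKV}. Lemma \ref{lem:cayley} is essentially due to Ryabchenko \cite{Ry}, and Lemma \ref{lem:cent} is the usual argument with the Harish-Chandra homomorphism \cite{LS}.

Here is the plan of the paper. Section \ref{sec:prelim} contains preliminaries. In Sections \ref{sec:eig} and \ref{sec:W} we obtain the form of the eigenvalues and the group $W$. In Section \ref{sec:K} we recall the Koornwinder polynomials. In Sections \ref{sec:V}--\ref{sec:main} we prove \eqref{eq:main} for infinite diameter. In Section \ref{sec:finite} we pass to finite diameter.

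\section{Preliminaries}\label{sec:prelim}

For $\nu\in L$ let $T^\nu$ be the translation $(T^\nu g)(\mu)=g(\mu+\nu)$. We will use three standard facts.
\begin{enumerate}
\item[(E1)] An exponential polynomial that vanishes on some set $\kappa+\Lambda$ is zero.
\item[(E2)] Let $g:\Lambda\to\K$, and assume that the $T^\nu g$ $(\nu\in\Lambda)$ span a space of finite dimension $k$. Then $g$ agrees with an exponential polynomial on some set $\kappa+\Lambda$. If every $T^{\omega_r}$ is invertible on this space, then we may take $\kappa=0$, the order is $k$, and the exponents are the joint eigenvalues of the translations.
\item[(E3)] The exponential polynomials with exponents in a given torsion-free group form an integral domain.
\end{enumerate}
For (E2), decompose the space into joint generalized eigenspaces. We also use Dedekind's lemma, which says that distinct algebra homomorphisms into a field are linearly independent over that field.

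By a {\it degree function} on a field containing $\K$ we mean the negative of a real valuation that is trivial on $\K$. The elements of degree at most $0$ form a local ring, and each of them has a {\it residue} in the residue field. A degree function extends to every algebraic extension, and the extension of residue fields is algebraic.

Fix a bispectral system. For $\lambda=\sum_r k_r\omega_r\in\Lambda$ write $\theta^\lambda=\prod_r\theta_r^{k_r}$. From now on, admissible means admissible for $B$.

\begin{lemma}\label{lem:basis}
Each of $\{P_\lambda\}_{\lambda\in\Lambda_N}$ and $\{\theta^\lambda\}_{\lambda\in\Lambda_N}$ is a basis of $V$. For admissible $\xi$ and $k\in\R$, the two subfamilies with $\xi(\lambda)\leq k$ have the same span. Moreover $A_r^*\theta^\lambda-\theta_r^*(\lambda)\theta^\lambda$ is a combination of the $\theta^\nu$ with $\nu\neq\lambda$ and $\xi(\nu)\leq\xi(\lambda)$.
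\end{lemma}
\begin{proof}
The $P_\lambda$ are nonzero and have distinct joint eigenvalues for the $A_r^*$, so they are linearly independent. By \eqref{eq:rec} and $P_0=1$, the function $\theta^\lambda$ is a combination of the $P_\nu$ with $\xi(\nu)\leq\xi(\lambda)$. Taking $\xi$ injective, we see that the coefficient of $P_\lambda$ is a product of scalars $p_{r,\omega_r}$, and hence nonzero. Only finitely many $\lambda$ satisfy $\xi(\lambda)\leq k$, and the assertions follow.
\end{proof}

\begin{assump}\label{assump:inf}
Until the end of Section \ref{sec:main} we assume $N=\infty$.
\end{assump}

By Lemma \ref{lem:basis}, $V=\K[\theta_1,\ldots,\theta_n]$ is a polynomial algebra. For admissible $\xi$ let $\deg_\xi$ be the weighted degree on $V$ with $\deg_\xi\theta^\lambda=\xi(\lambda)$. It extends to a degree function on the fraction field, with residue field $\K$ if $\xi$ is injective. The maps $A_r^*$ do not increase $\deg_\xi$.

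\begin{lemma}\label{lem:dense}
If $f\in V$ vanishes on some set $\kappa+\Lambda$, then $f=0$.
\end{lemma}
\begin{proof}
These $f$ form an ideal $I$ that is invariant under the $A_r^*$. So $I$ is spanned by some of the $P_\lambda$. If $P_\lambda\in I$ and $\lambda-\omega_r\in\Lambda$, then $P_{\lambda-\omega_r}\in I$ by \eqref{eq:rec}. Since $P_0=1$ is not in $I$, we get $I=0$.
\end{proof}

Definition \ref{def:bs} is symmetric, so each of our results has a dual in which the starred and unstarred objects are interchanged.

\section{The eigenvalues $\theta_r$ and $\theta_r^*$}\label{sec:eig}

Assumption \ref{assump:inf} remains in effect. In this section we show that the eigenvalues are exponential polynomials. We first do this away from the boundary of $\Lambda$.

\begin{lemma}\label{lem:hankel}
The matrix $\bigl(\theta_r^*(\lambda+\nu)\bigr)_{\lambda,\nu\in\Lambda}$ has rank at most $|B_r^*|$.
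\end{lemma}
\begin{proof}
Let $k>|B_r^*|$ and pick $\lambda^i,\nu^j\in\Lambda$ for $1\leq i,j\leq k$. Consider the matrix with entries $A_r^*\theta^{\lambda^i+\nu^j}\in V$. At $\mu\in\Lambda$ its entries are
\[
\sum_{\varepsilon\in B_r^*}p^*_{r,\varepsilon}(\mu)\,\theta^{\lambda^i}(\mu+\varepsilon)\,\theta^{\nu^j}(\mu+\varepsilon),
\]
so it has rank less than $k$ there. Hence its determinant is the zero element of $V$. By Lemma \ref{lem:basis} with $\xi$ injective, the coefficient of $\theta^{\sum\lambda^i+\sum\nu^j}$ in this determinant is $\det\bigl(\theta_r^*(\lambda^i+\nu^j)\bigr)$.
\end{proof}

By (E2) and the dual of Lemma \ref{lem:hankel}, there is $\kappa\in\Lambda$ such that each $f\in V$ agrees on $\kappa+\Lambda$ with a unique exponential polynomial $\hat f$. The exponents of the $\hat\theta_r$ generate a finitely generated group. Let $m\geq1$ annihilate its torsion.

\begin{definition}\label{def:iota}
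For $\nu\in L$ and $f\in V$, let $\iota_\nu(f)$ be the restriction of $T^\nu\hat f$ to $mL$. Let $S$ be the algebra generated by all the $\iota_\nu(V)$. By (E3) it is a domain, and we let $F$ be its fraction field.
\end{definition}

The $\iota_\nu:V\to F$ are algebra homomorphisms. They are distinct by Definition \ref{def:bs}(ii).

\begin{lemma}\label{lem:phi}
There are unique $\varphi^\nu_{r,\varepsilon}\in F$ such that
\begin{equation}\label{eq:phi}
\iota_\nu(A_r^*f)=\sum_{\varepsilon\in B_r^*}\varphi^\nu_{r,\varepsilon}\,\iota_{\nu+\varepsilon}(f)\qquad\qquad(f\in V).
\end{equation}
If $p^*_{r,\varepsilon}(\mu)\neq0$ whenever $\mu,\mu+\varepsilon\in\Lambda$, then $\varphi^\nu_{r,\varepsilon}\neq0$.
\end{lemma}
\begin{proof}
By Dedekind's lemma there are $f_j\in V$ such that the square matrix $(\iota_{\nu+\varepsilon}(f_j))$ has determinant $\delta\neq0$. This gives the uniqueness. Let $\mu\in mL$ be so far inside $\Lambda$ that $\nu+\mu+B_r^*\subseteq\kappa+\Lambda$. Apply Cramer's rule to the equations that define $(A_r^*f_j)(\nu+\mu)$. We obtain
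\[
\delta(\mu)\,p^*_{r,\varepsilon}(\nu+\mu)=\delta_\varepsilon(\mu),
\]
with $\delta_\varepsilon\in S$ independent of $\mu$. By (E1), the elements $\varphi^\nu_{r,\varepsilon}=\delta_\varepsilon/\delta$ have the stated properties.
\end{proof}

\begin{lemma}\label{lem:integral}
The following hold.
\begin{enumerate}
\item[\rm(i)] For each $\nu$, the ring $S$ is integral over $\iota_\nu(V)$, and $\iota_\nu$ is injective.
\item[\rm(ii)] Let $\partial$ be a degree function on $F$ and let $\xi$ be admissible. If $\partial\circ\iota_\nu\leq\deg_\xi$ on $V$ for one $\nu$, then this holds for all $\nu$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume $\varphi^\nu_{r,\varepsilon}\neq0$. Apply \eqref{eq:phi} to the products $ff_j$, with $f_j$ as in the previous proof, and solve. We obtain $v_j\in F$ such that
\begin{equation}\label{eq:solve}
\iota_{\nu+\varepsilon}(f)=\sum_jv_j\,\iota_\nu\bigl(A_r^*(ff_j)\bigr)\qquad\qquad(f\in V).
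\end{equation}
So $\iota_{\nu+\varepsilon}(V)$ lies in a finitely generated module over the Noetherian ring $\iota_\nu(V)$. Hence its elements are integral over $\iota_\nu(V)$.

Suppose also that $\partial\circ\iota_\nu\leq\deg_\xi$. Applying \eqref{eq:solve} to $f^k$ gives
\[
k\,\partial(\iota_{\nu+\varepsilon}f)\leq k\deg_\xi f+C,
\]
with $C$ independent of $k$. Thus $\partial\circ\iota_{\nu+\varepsilon}\leq\deg_\xi$.

Any two points of $L$ are joined by steps $\pm\omega_r$, and these steps have nonzero coefficients by Lemma \ref{lem:phi}. This proves (ii) and the integrality. In particular all the $\iota_\nu(V)$ have the same transcendence degree. The kernel of $\iota_\nu$ depends only on $\nu$ modulo $mL$, and these finitely many ideals have zero intersection by Lemma \ref{lem:dense}. So one of them is zero. Then the common transcendence degree is $n$, and all of them are zero.
\end{proof}

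We identify $V$ with $\iota_0(V)$ and write $F_0$ for its fraction field. Note that $F$ is algebraic over $F_0$.

\begin{lemma}\label{lem:equal}
Let $\xi$ be injective and admissible, and let $\partial$ be a degree function on $F$ that extends $\deg_\xi$. Then $\partial\circ\iota_\nu=\deg_\xi$ for all $\nu$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:integral}(ii), $\partial(\iota_\nu\theta_r)\leq\xi(\omega_r)$. Suppose that the inequality is strict for some $\nu$ and $r$. Since $\xi$ is injective, every nearby additive map is admissible. Lower $\xi(\omega_r)$ slightly, keeping the other values $\xi(\omega_s)$, to obtain an admissible $\xi'$ with $\partial\circ\iota_\nu\leq\deg_{\xi'}$. By Lemma \ref{lem:integral}(ii) we get $\partial(\theta_r)\leq\xi'(\omega_r)$, a contradiction. So $\partial(\iota_\nu\theta^\lambda)=\xi(\lambda)$ for all $\lambda$. These values are distinct, and the result follows.
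\end{proof}

With reference to Lemma \ref{lem:equal}, the residue field of $\partial$ is $\K$. For $\nu\in L$ let $\chi_\nu$ be the character of $L$ that sends $\lambda\in\Lambda$ to the residue of $\iota_\nu(\theta^\lambda)/\theta^\lambda$.

\begin{thm}\label{thm:exp}
The function $\theta_r^*$ is the restriction to $\Lambda$ of an exponential polynomial of order at most $|B_r^*|$. For every $\nu\in L$, its exponents are among the characters $\chi_{\nu+\varepsilon}/\chi_\nu$ $(\varepsilon\in B_r^*)$. The dual statements hold for $\theta_r$.
\end{thm}
\begin{proof}
Put $Y_\varepsilon(\lambda)=\iota_{\nu+\varepsilon}(\theta^\lambda)/\iota_\nu(\theta^\lambda)$. This is multiplicative in $\lambda$. It has degree $0$, and its residue is $\zeta_\varepsilon(\lambda)$, where $\zeta_\varepsilon=\chi_{\nu+\varepsilon}/\chi_\nu$. By Lemmas \ref{lem:basis} and \ref{lem:equal}, the element
\begin{equation}\label{eq:res}
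\frac{\iota_\nu(A_r^*\theta^\lambda)}{\iota_\nu(\theta^\lambda)}=\sum_{\varepsilon\in B_r^*}\varphi^\nu_{r,\varepsilon}Y_\varepsilon(\lambda)
\end{equation}
has degree at most $0$ and residue $\theta_r^*(\lambda)$. For any choice of $\kappa_\varepsilon\in\Lambda$, the function \eqref{eq:res} of $\lambda$ is annihilated by $\prod_\varepsilon(T^{\kappa_\varepsilon}-Y_\varepsilon(\kappa_\varepsilon))$. Taking residues, we find that
\[
\prod_\varepsilon\bigl(T^{\kappa_\varepsilon}-\zeta_\varepsilon(\kappa_\varepsilon)\bigr)
\]
annihilates $\theta_r^*$ and its translates. Let $\zeta:\Lambda\to\K$ be a joint eigenvalue of the translations on the span of these functions. If $\zeta$ differed from every $\zeta_\varepsilon$, we could choose $\kappa_\varepsilon$ with $\zeta(\kappa_\varepsilon)\neq\zeta_\varepsilon(\kappa_\varepsilon)$, and the product would not annihilate the eigenvector. So $\zeta$ is one of the $\zeta_\varepsilon$. Now use (E2) and Lemma \ref{lem:hankel}.
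\end{proof}

From now on we identify each $f\in V$ with its extension $\hat f$ to $L$.

\begin{note}\label{note:rank}
Each exponent of $\theta_r$ lies in the span of the translates of $\theta_r$, so its restriction to $mL$ lies in $S$. Since $S$ has transcendence degree $n$, at most $n$ exponents are multiplicatively independent.
\end{note}

\section{The group $W$}\label{sec:W}

In this section we assume that the exponents of $\theta_1,\ldots,\theta_n$ generate a torsion-free group, and we take $m=1$ in Definition \ref{def:iota}. Then $\iota_\nu$ is the restriction to $V$ of the automorphism $T^\nu$ of $F$. Write $\varphi_{r,\varepsilon}=\varphi^0_{r,\varepsilon}$. On $V$ we have
\begin{equation}\label{eq:op}
A_r^*=\sum_{\varepsilon\in B_r^*}\varphi_{r,\varepsilon}T^\varepsilon,
\end{equation}
and $\varphi^\nu_{r,\varepsilon}=T^\nu\varphi_{r,\varepsilon}$ for all $\nu$.

\begin{lemma}\label{lem:cayley}
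Let $C$ be a finite subset of $L$ that generates $L$ as a monoid. Let $g:L\to L$ be an injection with $g(0)=0$ and $g(\nu+C)=g(\nu)+C$ for all $\nu$. Then $g\in GL(L)$.
\end{lemma}
\begin{proof}
The map $g$ is surjective, and $g(\nu)-g(\nu')$ is bounded in terms of $\nu-\nu'$. Suppose that nonempty subsets $C',C''$ of $C$ satisfy $g(\nu+C')=g(\nu)+C''$ for all $\nu$. Let $\varepsilon$ be a vertex of the convex hull of $C'$. There is only one walk from $\nu$ to $\nu+2\varepsilon$ with two steps in $C'$. So there is only one walk from $g(\nu)$ to $g(\nu+2\varepsilon)$ with two steps in $C''$. Its steps are equal, since otherwise we could interchange them. Hence $g(\nu+k\varepsilon)=g(\nu)+k\varepsilon'$ for all $k\geq0$ and some $\varepsilon'\in C''$. By the boundedness, $\varepsilon'$ does not depend on $\nu$.

Starting from $C'=C''=C$, we remove $\varepsilon,\varepsilon'$ and repeat. We find that $g(\nu+\varepsilon)-g(\nu)$ is independent of $\nu$ for every $\varepsilon\in C$. So $g$ is additive.
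\end{proof}

\begin{thm}\label{thm:W}
The extension $F/F_0$ is Galois, with a finite group $W$. This group preserves $S$, and $V=S^W$. There is a faithful linear action of $W$ on $L$ such that
\[
wT^\nu=T^{w\nu}w,\qquad\qquad w(\varphi_{r,\varepsilon})=\varphi_{r,w\varepsilon}\qquad\qquad(w\in W),
\]
where $\varphi_{r,\varepsilon}=0$ for $\varepsilon\notin B_r^*$.
\end{thm}
\begin{proof}
Let $C$ be the set of $\varepsilon$ such that $\varphi_{r,\varepsilon}\neq0$ for some $r$. It contains the $\pm\omega_r$. Let $w$ be an automorphism of an algebraic closure of $F$ that fixes $F_0$. Suppose $w\iota_\nu=\iota_{\nu'}$, as is the case for $\nu=\nu'=0$. By \eqref{eq:phi},
\[
\sum_\varepsilon w(\varphi^\nu_{r,\varepsilon})\,w\iota_{\nu+\varepsilon}=\sum_\varepsilon\varphi^{\nu'}_{r,\varepsilon}\,\iota_{\nu'+\varepsilon}.
\]
By Dedekind's lemma, the nonzero terms on the two sides coincide up to order. By induction there is an injection $g:L\to L$ with $w\iota_\nu=\iota_{g(\nu)}$ for all $\nu$, and it satisfies the hypotheses of Lemma \ref{lem:cayley}.

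So $w$ preserves $S$ and $F$, and $F/F_0$ is Galois. The restriction of $w$ to $F$ is determined by $g$, which is linear and permutes $C$. This gives the finiteness of $W$, the action on $L$, and the two equations. Finally $S^W=S\cap F_0=V$, because $S$ is integral over $V$ and $V$ is integrally closed.
\end{proof}

\section{The Koornwinder polynomials}\label{sec:K}

In this section we recall the Koornwinder polynomials \cite{Ko}. From here through Section \ref{sec:main}, $L=\Z^n$ and $B_r$ is as in Definition \ref{def:LS}.

Let $z_1,\ldots,z_n$ be indeterminates. The group of signed permutations acts on $\K[z^{\pm1}]$ by permuting and inverting the $z_i$. Its ring of invariants is
\[
\cP=\K[E_1,\ldots,E_n],
\]
where $E_r$ is the $r$th elementary symmetric polynomial in the elements $x_i=z_i+z_i^{-1}$. Put $E_0=1$. For $\lambda\in\Lambda$ let $m_\lambda$ be the sum of the monomials in the orbit of $z^\lambda$. For partitions, write $\nu\leq\lambda$ whenever $\nu_1+\cdots+\nu_i\leq\lambda_1+\cdots+\lambda_i$ for all $i$.

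Let $q,t,a,b,c,d\in\K^\times$, with $q$ not a root of unity. For $\sigma=\pm1$ define automorphisms $T_\sigma^\nu$ of $\K(z)$ by
\[
T_\sigma^\nu z_i=\sigma^{|\nu|}q^{\nu_i}z_i.
\]
Let $\cD_\sigma$ be the algebra of finite sums $\sum_\nu f_\nu T_\sigma^\nu$ with $f_\nu\in\K(z)$. Let $J$ be the automorphism that sends each $z_i$ to $-z_i$. Thus $T_-^\nu=T_+^\nu J^{|\nu|}$. Put
\[
\Phi_{e_1}=\frac{(1-az_1)(1-bz_1)(1-cz_1)(1-dz_1)}{(1-z_1^2)(1-qz_1^2)}
\prod_{j>1}\frac{(1-tz_1z_j)(1-tz_1/z_j)}{(1-z_1z_j)(1-z_1/z_j)},
\]
and $\Phi_{we_1}=w\Phi_{e_1}$ for each signed permutation $w$. Koornwinder's operator is
\[
D=\sum_{|\varepsilon|=1}\Phi_\varepsilon\,(T_+^\varepsilon-1).
\]
Choose $a^*$ with $(a^*)^2=abcd/q$. Let $y(\lambda)$ be the point with coordinates $a^*t^{n-i}q^{\lambda_i}$.

\begin{prop}[van Diejen \cite{vD1,vD2}]\label{prop:vD}
There are commuting operators $H_1,\ldots,H_n\in\cD_+$ with the following properties. The operator $H_1$ is a nonzero multiple of $D$ plus a scalar. The operator $H_r$ involves only the $T_+^\varepsilon$ with $\varepsilon\in B_r$. It preserves $\cP$, and
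\[
H_rm_\lambda\in E_r(y(\lambda))\,m_\lambda+\sum_{\nu<\lambda}\K m_\nu.
\]
\end{prop}

Our $H_r$ are unitriangular combinations of the operators in \cite{vD1,vD2} and of $H_0=1$. The assertions are algebraic identities, and the matrix entries of $H_r$ are Laurent polynomials in the parameters and their square roots. So the assertions hold for all the parameter values above.

\begin{definition}
By a {\it Koornwinder polynomial} $K_\lambda$ we mean a common eigenvector of $H_1,\ldots,H_n$ in $m_\lambda+\sum_{\nu<\lambda}\K m_\nu$.
\end{definition}

Such a polynomial exists and is unique provided that the joint eigenvalue at $\lambda$ differs from those at all $\nu<\lambda$.

For an additive map $\xi:\Z^n\to\R$ let $\partial_\xi$ be the degree function on $\K(z)$ that sends a Laurent polynomial to the largest value of $\xi$ on its exponents. Fix an injective $\xi$ with $\xi(e_1)>\cdots>\xi(e_n)>0$. Each nonzero rational function has a leading monomial for $\partial_\xi$. So each nonzero $X\in\cD_\sigma$ has a {\it leading part} $z^\kappa g(T_\sigma)$, where $g$ is a nonzero Laurent polynomial over $\K$. The leading part of a product is the product of the leading parts.

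\begin{lemma}\label{lem:cent}
Let $Y\in\cD_\sigma$ have leading part $g_0(T_\sigma)$, in which every $T_\sigma^{e_i}$ occurs. Then the centralizer of $Y$ in $\cD_\sigma$ is commutative. If $J$ commutes with $Y$, then $J$ commutes with this centralizer.
\end{lemma}
\begin{proof}
Let $X\neq0$ commute with $Y$, and let $z^\kappa g(T_\sigma)$ be its leading part. Comparing the leading parts of $XY$ and $YX$, we see that $z^\kappa$ commutes with $g_0(T_\sigma)$. So $\sigma^{|\kappa|}q^{\kappa_i}=1$ for all $i$, which forces $\kappa=0$. Hence an element of the centralizer whose coefficients all have negative degree is zero. This applies to the commutator of two elements of the centralizer. If $J$ commutes with $Y$, then it applies to $X-JXJ$ as well.
\end{proof}

The operator $D$ satisfies the hypothesis of Lemma \ref{lem:cent}, since each $\Phi_\varepsilon$ has degree $0$.

\section{The algebra $V$ for a system of $q$-Racah type}\label{sec:V}

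\begin{assump}\label{assump:qR}
In Sections \ref{sec:V}--\ref{sec:main} we fix a Leonard system of rank $n\geq3$ that has infinite diameter and $q$-Racah type.
\end{assump}

\begin{lemma}\label{lem:exponents}
The nontrivial exponents of $\theta_1$ are $\eta_1^{\pm1},\ldots,\eta_n^{\pm1}$, where $\eta_1,\ldots,\eta_n$ are multiplicatively independent. The exponents of $\theta_r$ are among the characters $\prod_i\eta_i^{\varepsilon_i}$ $(\varepsilon\in B_r)$.
\end{lemma}
\begin{proof}
We prove the dual statement. For $|\varepsilon|=1$, label the step from $\nu$ to $\nu+\varepsilon$ by $\chi_{\nu+\varepsilon}/\chi_\nu$. By Theorem \ref{thm:exp}, the $2n$ steps that leave any point carry the $2n$ nontrivial exponents of $\theta_1^*$, once each. Reversing a step inverts its label. So these exponents are $n$ independent characters together with their inverses.

Go between opposite corners of a unit square in both ways, with labels $\alpha,\beta$ and $\alpha',\beta'$. Then $\alpha\beta=\alpha'\beta'$, while $\alpha\neq\alpha'$ and $\beta\neq\alpha^{-1}$. By independence $\beta'=\alpha$. So for $j\neq i$, the steps $\pm e_j$ have the same labels at $\nu$ as at $\nu+e_i$. The two remaining labels therefore form the same set at both points. If $e_i$ has label $\alpha$ at $\nu$, then $-e_i$ has label $\alpha^{-1}$ at $\nu+e_i$, so $e_i$ has label $\alpha$ there. Thus the labels are invariant under translation, and $\nu\mapsto\chi_\nu$ is a homomorphism. The last assertion now follows from Theorem \ref{thm:exp}.
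\end{proof}

By Lemma \ref{lem:exponents}, the results of Section \ref{sec:W} apply.

\begin{prop}\label{prop:V}
There are nonzero scalar multiples $z_i$ of the $\eta_i$ such that $S=\K[z^{\pm1}]$, the group $W$ acts on $S$ as the group of all signed permutations, and $V=\cP$. Moreover
\begin{equation}\label{eq:theta}
\theta_r=\sum_{s=0}^r\gamma_{rs}E_s\qquad\qquad(\gamma_{rs}\in\K,\quad\gamma_{rr}\neq0).
\end{equation}
\end{prop}
\begin{proof}
Write $\theta_1=h_0+\sum_i(h_i\eta_i+h_i'\eta_i^{-1})$. The $2n$ nonconstant summands are eigenvectors for the translations, and they lie in the span of the translates of $\theta_1$. The group $W$ normalizes the translations and fixes $\theta_1$, so it permutes these summands.

The map $\xi(\lambda)=\lambda_1+\cdots+\lambda_n$ is admissible, and $\deg_\xi\theta_r=r$. Extend $\deg_\xi$ to a degree function on $F$. By Lemma \ref{lem:integral}(ii), every translate of $\theta_1$ has degree at most $1$. Hence so does every $\eta_i^{\pm1}$.

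The sum of a $W$-orbit of summands lies in $S^W=V$ and has degree at most $1$. So it is a combination of $1$ and $\theta_1$. It follows that $W$ is transitive on the summands. It also preserves the pairs of summands whose product is constant, and it fixes constants. Therefore $h_ih_i'=h^2$ with $h$ independent of $i$. Put $z_i=h^{-1}h_i\eta_i$. The $z_i$ are algebraically independent, $\theta_1=h_0+hE_1$, and $W$ acts on the $z_i$ by signed permutations.

Now $E_r$ lies in $S^W=V$ and has degree at most $r$. The monomials in the $E_r$ of weight at most $k$, where $E_r$ has weight $r$, are linearly independent. Their number equals the dimension of $\{f\in V\mid\deg_\xi f\leq k\}$. Hence $V=\cP$ and $S=\K[z^{\pm1}]$. So $|W|=[F:F_0]=2^nn!$, and $W$ is the full group of signed permutations. By Lemma \ref{lem:exponents}, $\theta_r$ is a combination of $E_0,\ldots,E_r$. Since $1,\theta_1,\ldots,\theta_n$ are linearly independent, $\gamma_{rr}\neq0$.
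\end{proof}

Define $\chi:\Z^n\times L\to\K^\times$ by $T^\nu z^\lambda=\chi(\lambda,\nu)z^\lambda$.

\begin{lemma}\label{lem:pairing}
After permuting and inverting the $z_i$ we have the following. Each $w\in W$ acts on $L$ and on the exponents of monomials by the same signed permutation. Moreover $T^\nu=T_\sigma^\nu$ for some $\sigma\in\{1,-1\}$ and some $q\in\K^\times$ that is not a root of unity.
\end{lemma}
\begin{proof}
By Theorem \ref{thm:W} and Lemma \ref{lem:phi}, the action of $W$ on $L$ preserves $\{\pm e_i\}$. It is faithful, so its image is the group of all signed permutations. Write $wz^\lambda=z^{\tilde w\lambda}$. By Theorem \ref{thm:W},
\[
\chi(\tilde w\lambda,w\nu)=\chi(\lambda,\nu).
\]
The map $\nu\mapsto\chi(\cdot,\nu)$ is injective by Definition \ref{def:bs}(ii). So $L\otimes\Q$ embeds $W$-equivariantly in ${\rm Hom}(\Z^n,\K^\times)\otimes\Q$. This is a direct sum of copies of the representation $w\mapsto\tilde w$, which is self-dual and absolutely irreducible. Hence $w=M\tilde wM^{-1}$ on $L\otimes\Q$ for some $M\in GL_n(\Q)$.

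The matrix $M$ normalizes the group of signed permutations, so it is a multiple of an orthogonal matrix. It permutes the reflections, which form two conjugacy classes of sizes $n$ and $n(n-1)$. These sizes differ because $n\geq3$. So $M$ permutes the coordinate axes, and it is a multiple of a signed permutation. This gives the first assertion.

Now $\chi(e_i,e_i)$ is independent of $i$. For $i\neq j$ the scalar $\chi(e_i,e_j)$ is independent of $i,j$ and equals $\chi(e_i,-e_j)$, so it is a sign $\sigma$. Put $q=\sigma\chi(e_1,e_1)$. Since $\eta_1$ has infinite order, $q$ is not a root of unity.
\end{proof}

We now view $V$ as the ring $\cP$ of Laurent polynomials. The value of $f\in V$ at $\mu$ is its value at the point $z(\mu)$ with coordinates
\[
z_i(\mu)=\tau_i\,\sigma^{|\mu|}q^{\mu_i},\qquad\qquad\tau_i=z_i(0).
\]
By \eqref{eq:op} we may view $A_r^*$ as an element of $\cD_\sigma$. By Dedekind's lemma, an element of $\cD_\sigma$ that annihilates $V$ is zero. So the $A_r^*$ commute in $\cD_\sigma$.

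\begin{note}\label{note:two}
The hypothesis $n\neq2$ is used only in Lemma \ref{lem:pairing}. For $n=2$ the matrix $M$ might interchange the two classes of reflections, because the root systems $B_2$ and $C_2$ are isomorphic. We do not treat that case.
\end{note}

\section{The linear transformation $A_1^*$}\label{sec:A}

We keep Assumption \ref{assump:qR}. Our goal in this section is to compute the coefficients $\varphi_\varepsilon=\varphi_{1,\varepsilon}$ of $A_1^*$. We find in turn their growth, their poles, and their zeros.

\begin{lemma}\label{lem:bounded}
For every additive $\xi:\Z^n\to\R$ and every $\varepsilon\in B_1$ we have $\partial_\xi(\varphi_\varepsilon)\leq0$. Equality holds if $\xi$ is injective and $\varepsilon\neq0$.
\end{lemma}
\begin{proof}
By continuity and $W$-symmetry we may assume that $\xi$ is injective, with $\xi(e_1)>\cdots>\xi(e_n)>0$. Then $\xi$ is admissible. By \eqref{eq:theta} the leading monomial of $\theta^\lambda$ is $z^\lambda$, so $\partial_\xi$ extends $\deg_\xi$.

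Consider \eqref{eq:res} with $r=1$ and $\nu=0$. The residue of $Y_\varepsilon(\lambda)$ is $\chi(\lambda,\varepsilon)$, and these $2n+1$ characters of $\lambda$ are distinct. So for suitable $2n+1$ values of $\lambda$, the matrix $(Y_\varepsilon(\lambda))$ is invertible over the local ring of $\partial_\xi$. Solving for the $\varphi_\varepsilon$ gives the inequality. Taking residues gives
\[
\theta_1^*=\sum_\varepsilon{\rm res}(\varphi_\varepsilon)\,\chi(\cdot,\varepsilon).
\]
Since $\theta_1^*$ has $2n$ nontrivial exponents, ${\rm res}(\varphi_\varepsilon)\neq0$ for $\varepsilon\neq0$.
\end{proof}

Define
\[
G=\varphi_{e_1}\cdot(1-z_1^2)(1-qz_1^2)\prod_{j>1}(1-z_1z_j)(1-z_1/z_j).
\]

\begin{lemma}\label{lem:poles}
The following hold.
\begin{enumerate}
\item[\rm(i)] $G$ is a Laurent polynomial.
\item[\rm(ii)] Let $w\in W$, and let $Z$ be an irreducible hypersurface in $(\K^\times)^n$. Assume that $Z$ has a Zariski dense set of points $z(\mu)$ with $\mu\in\Lambda$ and $\mu+we_1\notin\Lambda$. Then $wG$ vanishes on $Z$.
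\item[\rm(iii)] If $\sigma=-1$, then $\varphi_0$ is constant.
\end{enumerate}
\end{lemma}
\begin{proof}
For $X=\sum_if_i\otimes s_i\in V\otimes S$ put $X^\varepsilon=\sum_iT^\varepsilon(f_i)s_i$. Suppose that $X^\varepsilon=0$ for all $\varepsilon\in B_1$ other than $\varepsilon_0$. Then
\begin{equation}\label{eq:isolate}
\varphi_{\varepsilon_0}X^{\varepsilon_0}=\sum_i(A_1^*f_i)\,s_i\in S.
\end{equation}
By the definition of $A_1^*$, the value of \eqref{eq:isolate} at $\mu\in\Lambda$ is $p^*_{1,\varepsilon_0}(\mu)X^{\varepsilon_0}(\mu)$. This value is zero if $\mu+\varepsilon_0\notin\Lambda$. Now consider
\[
X=(E_1\otimes1-1\otimes T^{-e_1}E_1)\prod_{j=1}^n(x_j\otimes1-1\otimes\sigma x_1).
\]
The product over $j$ is symmetric in the first tensor factor, so $X\in V\otimes S$. We have $X^\varepsilon=0$ for $\varepsilon=-e_1$, and for $\varepsilon=\pm e_j$ with $j>1$. If $\sigma=1$, then also $X^0=0$. With $x_1^\pm=q^{\pm1}z_1+q^{\mp1}z_1^{-1}$ we get
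\[
X^{e_1}=\pm(x_1^+-x_1^-)(x_1^+-x_1)\prod_{j>1}(x_j-x_1).
\]
So $\varphi_{e_1}X^{e_1}$ is $G$ times a unit of $S$. For $\sigma=1$ this proves (i). Applying $1\otimes w$ to $X$ proves (ii).

Assume $\sigma=-1$. Let $f$ be one of $\sum_jx_j$ and $\sum_jx_j^2$. Multiplying $X$ by $f\otimes1-1\otimes f$ makes $X^0$ vanish, and it multiplies $X^{e_1}$ by $T^{e_1}f-f$. The two resulting factors are
\[
-x_1^+-x_1-2\sum_{j>1}x_j,\qquad\qquad(x_1^+)^2-x_1^2.
\]
They are relatively prime in $S$, so (i) and (ii) follow again. By symmetry, for each $\varepsilon\neq0$ in $B_1$ the two elements $T^\varepsilon f-f$ are relatively prime. Given a prime of $S$, choose $f_\varepsilon$ such that this prime does not divide $T^\varepsilon f_\varepsilon-f_\varepsilon$. Apply \eqref{eq:isolate} to $\prod_{\varepsilon\neq0}(f_\varepsilon\otimes1-1\otimes T^\varepsilon f_\varepsilon)$ with $\varepsilon_0=0$. We find that $\varphi_0$ has no pole at the prime. So $\varphi_0\in S$, and it is constant by Lemma \ref{lem:bounded}.
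\end{proof}

\begin{prop}\label{prop:coeff}
There are $h^*,t,a,b,c,d\in\K^\times$ such that $\tau_i=at^{n-i}$ for $1\leq i\leq n$, and $\varphi_\varepsilon=h^*\Phi_\varepsilon$ for $|\varepsilon|=1$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:bounded}, the exponents of $z_1$ in $G$ lie between $0$ and $2n+2$, and both bounds are attained. For $j>1$ the exponents of $z_j$ lie between $-1$ and $1$.

Let $1\leq i<n$ and put $t_i=\tau_i/\tau_{i+1}$. If $\mu\in\Lambda$ and $\mu_i=\mu_{i+1}$, then $\mu+e_{i+1}\notin\Lambda$. The corresponding points $z(\mu)$ are dense in the hypersurface $z_i=t_iz_{i+1}$, since $q$ is not a root of unity. Apply Lemma \ref{lem:poles}(ii) to all $w$ with $we_1=e_{i+1}$. We find that $G$ is divisible by $1-t_iz_1z_j$ and by $1-t_iz_1/z_j$, for every $j>1$. The bounds on the exponents of $z_j$ leave room for only two such factors. So the $t_i$ have a common value $t$, and
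\[
G=g(z_1)\prod_{j>1}(1-tz_1z_j)(1-tz_1/z_j),
\]
where $g$ is a polynomial of degree $4$ with $g(0)\neq0$.

If $\mu_n=0$, then $\mu-e_n\notin\Lambda$. The points $z(\mu)$ with $\mu_n=0$ and $|\mu|$ even are dense in the hypersurface $z_n=\tau_n$. So $g(1/\tau_n)=0$ by Lemma \ref{lem:poles}(ii). Put $a=\tau_n$ and write
\[
g(z)=h^*(1-az)(1-bz)(1-cz)(1-dz).
\]
Then $\varphi_{e_1}=h^*\Phi_{e_1}$, and the other coefficients follow from Theorem \ref{thm:W}.
\end{proof}

Since $A_1^*1=\theta_1^*(0)$, for $\sigma=1$ we have shown that
\begin{equation}\label{eq:A1}
A_1^*=h^*D+\theta_1^*(0).
\end{equation}
We now consider the other sign.

\begin{lemma}\label{lem:twist}
Assume $\sigma=-1$. Then $a,b,c,d$ are, in some order, $\pm q^{1/2}$ and $\pm k$ for some $k\in\K^\times$. The operator $J$ commutes with $D$, and
\[
A_1^*=\varphi_0+D'J,\qquad\qquad D'=h^*D+\theta_1^*(0)-\varphi_0=\sum_{|\varepsilon|=1}\varphi_\varepsilon T_+^\varepsilon.
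\]
\end{lemma}
\begin{proof}
By Lemma \ref{lem:poles}(iii), the sum $\sum_{|\varepsilon|=1}\varphi_\varepsilon=\theta_1^*(0)-\varphi_0$ is constant. This gives the displayed equations. Among the terms of the sum, only $\varphi_{e_1}$ can have a pole along $qz_1^2=1$. So the polynomial $g$ above vanishes at $\pm q^{-1/2}$. It remains to show that $g$ is even.

Put $\omega=e_1+e_2$ and $f=\varphi_{2,\omega}$, which is nonzero. For $i=1,2$, compare the coefficients of $T^{\omega+e_i}$ in $A_1^*A_2^*=A_2^*A_1^*$. This gives
\[
\frac{T^\omega\varphi_{e_i}}{\varphi_{e_i}}=\frac{T^{e_i}f}{f}.
\]
So $T^\omega$ multiplies each of $\varphi_{e_1}\cdot T^{e_1}\varphi_{e_2}$ and $\varphi_{e_2}\cdot T^{e_2}\varphi_{e_1}$ by the same factor $T^\omega f/f$, and it fixes their ratio. By Proposition \ref{prop:coeff}, this ratio is $\rho(z_1)/\rho(z_2)$ times a function of $z_1/z_2$, where $\rho(z)=g(z)/g(-z)$. The map $T^\omega$ multiplies both $z_1$ and $z_2$ by $q$. Hence $\rho(qz)/\rho(z)$ is constant. Since $\rho(0)=1$ and $q$ is not a root of unity, $\rho=1$.
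\end{proof}

\section{How $u$ and the Koornwinder polynomials are related}\label{sec:main}

We can now prove our main result for infinite diameter. Let $J_\sigma$ be the identity if $\sigma=1$, and $J$ if $\sigma=-1$.

\begin{thm}\label{thm:main}
With reference to Assumption \ref{assump:qR}, there are $\sigma\in\{1,-1\}$ and $q,t,a,b,c,d\in\K^\times$, with $q$ not a root of unity, such that \eqref{eq:main} holds for all $\lambda,\mu$. If $\sigma=-1$, then $a,b,c,d$ are as in Lemma \ref{lem:twist}. Moreover there are scalars $\gamma^*_{rs}$ with $\gamma^*_{rr}\neq0$ such that on $V=\cP$,
\begin{equation}\label{eq:Ar}
A_r^*=\sum_{s=0}^r\gamma^*_{rs}H_sJ_\sigma^s\qquad\qquad(1\leq r\leq n).
\end{equation}
\end{thm}
\begin{proof}
We claim that $H_s$ and $J_\sigma$ commute with every $A_r^*$. For $\sigma=1$ this follows from \eqref{eq:A1} and Lemma \ref{lem:cent}.

Assume $\sigma=-1$. By Lemma \ref{lem:twist}, $J$ commutes with $A_1^*$. So $J$ commutes with $A_r^*$, by Lemma \ref{lem:cent} applied in $\cD_-$. Write $A_r^*=X+YJ$, where $X$ and $Y$ are the elements of $\cD_+$ that collect the terms with $|\varepsilon|$ even and odd, respectively. Then $J$ commutes with $X$ and $Y$. Since $D'$ has only odd terms, each of $X$ and $YJ$ commutes with $D'J$. So $X$ and $Y$ commute with $D$. By Lemma \ref{lem:cent} applied in $\cD_+$, the operator $H_s$ commutes with $X$, $Y$ and $J$. The claim is proved.

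The common eigenspaces of the $A_r^*$ on $V$ are the lines $\K P_\lambda$. So $P_\lambda$ is an eigenvector for $J_\sigma$ and for each $H_s$. By Lemma \ref{lem:basis} and \eqref{eq:theta}, we have $\partial_\xi(P_\lambda)=\xi(\lambda)$ for every injective $\xi$ with $\xi(e_1)>\cdots>\xi(e_n)>0$. Hence $P_\lambda$ is a nonzero multiple of an element of $m_\lambda+\sum_{\nu<\lambda}\K m_\nu$. That element is a Koornwinder polynomial $K_\lambda$, and $J_\sigma K_\lambda=\sigma^{|\lambda|}K_\lambda$. Evaluating $P_\lambda$ at $z(\mu)$ and using $u(\lambda,0)=1$, we obtain \eqref{eq:main}.

It remains to prove \eqref{eq:Ar}. By \eqref{eq:A1} and Lemma \ref{lem:twist}, $\theta_1^*(\lambda)$ is a constant plus a nonzero multiple of $\sigma^{|\lambda|}E_1(y(\lambda))$. Here we use, for $\sigma=-1$, that $\theta_1^*$ has no further nontrivial exponent. Compare this with the dual of Proposition \ref{prop:V}. Up to permutation, inversion and a common sign, the dual variables $z_i^*$ are the coordinates of $\sigma^{|\lambda|}y(\lambda)$. So the dual of \eqref{eq:theta} reads
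\begin{equation}\label{eq:theta*}
\theta_r^*(\lambda)=\sum_{s=0}^r\gamma^*_{rs}\,\sigma^{s|\lambda|}E_s(y(\lambda)).
\end{equation}
By Proposition \ref{prop:vD}, the two sides of \eqref{eq:Ar} agree on every $P_\lambda$.
\end{proof}

\begin{note}
If $\sigma=1$, then by \eqref{eq:theta*} the joint eigenvalues of the $H_r$ are distinct, so $K_\lambda$ is unique. The sign $\sigma$ has a simple origin. Suppose that \eqref{eq:rec} and \eqref{eq:rec*} involve only shifts with $|\varepsilon|\equiv r\pmod2$. Then these recurrences persist when $u(\lambda,\mu)$ is multiplied by $(-1)^{|\lambda||\mu|}$, provided that $\theta_r(\mu)$ and $\theta_r^*(\lambda)$ are multiplied by $(-1)^{r|\mu|}$ and $(-1)^{r|\lambda|}$.
\end{note}

\section{Systems of finite diameter}\label{sec:finite}

In this section we extend Theorems \ref{thm:exp} and \ref{thm:main} to large finite diameter. We will use some relations between $A_r$ and $A_s^*$, which play the role of the tridiagonal relations of \cite{ITT}.

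\begin{lemma}\label{lem:relations}
Consider a bispectral system with $N=\infty$, and let $1\leq s\leq n$. There is an integer $k$ with $1\leq k\leq|B_s^*|$ that has the following property. For each $r$ there are $g_0,\ldots,g_k\in V$ with $g_k=1$ such that
\begin{equation}\label{eq:relations}
\sum_{j=0}^kg_j\,A_s^*(\theta_r^jf)=0\qquad\qquad(f\in V).
\end{equation}
Moreover $\deg_\xi g_j\leq(k-j)\xi(\omega_r)$ for all admissible $\xi$, and $\theta_r^k$ occurs in $g_0$.
\end{lemma}
\begin{proof}
Define the $g_j$ by
\[
\sum_jg_jX^j=\prod_\varepsilon\bigl(X-\iota_\varepsilon(\theta_r)\bigr),
\]
where the product is over the $\varepsilon$ with $\varphi^0_{s,\varepsilon}\neq0$. By \eqref{eq:phi} and Dedekind's lemma, every automorphism over $F_0$ of an algebraic closure of $F$ permutes these $\iota_\varepsilon$. So $g_j\in F_0$, and $g_j\in V$ by Lemma \ref{lem:integral}(i). Line \eqref{eq:relations} follows from \eqref{eq:phi}. The assertions about degrees follow from Lemmas \ref{lem:integral}(ii) and \ref{lem:equal}.
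\end{proof}

Suppose that we are given a sequence of bispectral systems with fixed stencils, whose diameters are finite and tend to infinity. Take the ultraproduct with respect to a nonprincipal ultrafilter. This is a bispectral system of infinite diameter over an algebraically closed field of characteristic zero. Any finitely many polynomial equations and inequations among its scalars hold in {\it almost all} members of the sequence, meaning those in some set of the ultrafilter. By Lemma \ref{lem:basis}, for fixed $\lambda$ the coefficients of the polynomial $A_s^*\theta^\lambda$ are obtained by field operations from finitely many of the $p_{r,\varepsilon}(\nu)$ and $\theta_s^*(\nu)$. So they may occur in these equations.

\begin{thm}\label{thm:expfinite}
For all stencils $B,B^*$ there is an integer $N_0$ with the following property. In every bispectral system with these stencils and diameter $N\geq N_0$, the functions $\theta_s$ and $\theta_s^*$ are restrictions of exponential polynomials of order at most $|B_s|$ and $|B_s^*|$, respectively.
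\end{thm}
\begin{proof}
By symmetry it suffices to treat $\theta_s^*$. Suppose that there are counterexamples with $N\to\infty$, and apply Lemma \ref{lem:relations} to their ultraproduct. In almost all members we obtain polynomials $g_j$ with the stated degrees, such that \eqref{eq:relations} holds for every polynomial $f$ in $\theta_1,\ldots,\theta_n$ of total degree less than $|B_s^*|$.

Fix such a member and $\mu\in\Lambda_N$. The value of the left side of \eqref{eq:relations} at $\mu$ is a combination of the values of $f$ at no more than $|B_s^*|$ points. Polynomials of degree less than $|B_s^*|$ take arbitrary values at these points. So \eqref{eq:relations} holds for all $f$.

Take $f=\theta^\lambda$ with $\lambda,\lambda+k\omega_r\in\Lambda_N$. Since $\ell$ is admissible, all terms of \eqref{eq:relations} have total degree at most $N$. So by Lemma \ref{lem:basis} it is an identity of polynomials. The coefficient of $\theta^{\lambda+k\omega_r}$ gives
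\[
\sum_{j=0}^k\bar g_j\,\theta_s^*(\lambda+j\omega_r)=0,
\]
where $\bar g_j$ is the coefficient of $\theta_r^{k-j}$ in $g_j$. Here $\bar g_k=1$ and $\bar g_0\neq0$.

Let $\Omega$ consist of the points $\sum_rk_r\omega_r$ with $0\leq k_r<k$. We may assume $\Omega+\Omega\subseteq\Lambda_N$. The above recurrences for $1\leq r\leq n$ have a unique solution on $L$ that agrees with $\theta_s^*$ on $\Omega$. This solution is an exponential polynomial, and by induction on $\ell(\lambda)$ it agrees with $\theta_s^*$ on $\Lambda_N$. Its order is the rank of $(\theta_s^*(\lambda+\nu))_{\lambda,\nu\in\Omega}$. By Lemma \ref{lem:hankel} this rank is at most $|B_s^*|$ in almost all members, a contradiction.
\end{proof}

\begin{thm}\label{thm:mainfinite}
For each $n\geq3$ there is an integer $N_0$ with the following property. For every Leonard system of rank $n$ and $q$-Racah type with diameter $N\geq N_0$, there are $\sigma,q,t,a,b,c,d$ as in Theorem \ref{thm:main} such that \eqref{eq:main} holds for all $\lambda,\mu\in\Lambda_N$.
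\end{thm}
\begin{proof}
Suppose that there are counterexamples with $N\to\infty$. Their ultraproduct has $q$-Racah type, so Theorem \ref{thm:main} applies to it. Choose representatives for its finitely many parameters, including the $\gamma_{rs}$ and $\gamma^*_{rs}$. All statements below concern almost all members.

The nontrivial exponents of $\theta_1$ are the characters $(\sigma^{|\mu|}q^{\mu_i})^{\pm1}$. So $q$ is not a root of unity, by Definition \ref{def:qR}. Let $\tilde A_r$ be the operator on $\cP$ given by the right side of \eqref{eq:Ar}. Let $\pi$ be the algebra homomorphism from $\cP$ to the functions on $\Lambda_N$ that sends $\sum_s\gamma_{rs}E_s$ to $\theta_r$. Let $\cP_k$ be the space of polynomials of total degree at most $k$ in $E_1,\ldots,E_n$. Then $\tilde A_r$ preserves $\cP_k$, and $\pi:\cP_N\to V$ is a bijection by Lemma \ref{lem:basis}.

Put $k=3^{n+1}$. By \eqref{eq:Ar} for the ultraproduct, $A_r^*\pi=\pi\tilde A_r$ on $\cP_k$. We show that this holds on $\cP$. Fix $\mu\in\Lambda_N$ and define
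\[
\alpha(f)=(A_r^*\pi f)(\mu),\qquad\qquad\beta(f)=(\pi\tilde A_rf)(\mu).
\]
The bilinear form $\alpha(fg)$ has rank at most $3^n$. The operator $\tilde A_r$ is a combination over $\K(z)$ of at most $2\cdot3^n$ automorphisms. So all larger minors of $(\tilde A_r(f_ig_j))$ vanish in $\cP$, and the form $\beta(fg)$ has rank at most $2\cdot3^n$. The radical of the form $(\alpha-\beta)(fg)$ is therefore an ideal $I$ of codimension at most $k$. An algebra of dimension at most $k$ is spanned by the monomials of degree less than $k$ in its generators, so $\cP=\cP_k+I$. Since $\alpha-\beta$ vanishes on $\cP_k$ and on $I$, it is zero.

It follows that the preimage of $P_\lambda$ in $\cP_N$ is a common eigenvector of the $\tilde A_r$, and that these preimages have distinct joint eigenvalues. The operators $H_s$ and $J_\sigma$ preserve $\cP_N$, and they commute with the $\tilde A_r$ by Proposition \ref{prop:vD} and Lemma \ref{lem:cent}. As in the proof of Theorem \ref{thm:main}, the preimage of $P_\lambda$ is a nonzero multiple of a Koornwinder polynomial $K_\lambda$, and $J_\sigma K_\lambda=\sigma^{|\lambda|}K_\lambda$. Comparing eigenvalues, we see that \eqref{eq:theta*} holds on all of $\Lambda_N$.

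The dual argument shows that $\theta_r$ is given on all of $\Lambda_N$ by the exponential sum whose exponents and coefficients represent those of the ultraproduct. By \eqref{eq:theta}, this means that $(\pi f)(\mu)=f(z(\mu))$ for all $f\in\cP$ and $\mu\in\Lambda_N$. Now \eqref{eq:main} follows, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BI} E.~Bannai and T.~Ito, {\it Algebraic Combinatorics I: Association Schemes}, Benjamin/Cummings, 1984.

\bibitem{BKZZ} E.~Bannai, H.~Kurihara, D.~Zhao and Y.~Zhu, Multivariate $P$- and/or $Q$-polynomial association schemes, arXiv:2305.00707.

\bibitem{BaCr} P.~Baseilhac and N.~Cramp\'e, The quantum loop algebra of $sl_2$ and $q$-Racah type bivariate functions, arXiv:2607.20043.

\bibitem{Bern} P.-A.~Bernard, N.~Cramp\'e, L.~Poulain d'Andecy, L.~Vinet and M.~Zaimi, Bivariate $P$-polynomial association schemes, {\it Algebr. Comb.} 7 (2024).

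\bibitem{BC} S.~Bockting-Conrad, Tridiagonal pairs of $q$-Racah type, the double lowering operator $\psi$, and the quantum algebra $U_q(\mathfrak{sl}_2)$, {\it Linear Algebra Appl.} 445 (2014).

\bibitem{CZ} N.~Cramp\'e and M.~Zaimi, Factorized $A_2$-Leonard pair, arXiv:2312.08312.

\bibitem{vD1} J.~F.~van Diejen, Commuting difference operators with polynomial eigenfunctions, {\it Compositio Math.} 95 (1995).

\bibitem{vD2} J.~F.~van Diejen, Self-dual Koornwinder--Macdonald polynomials, {\it Invent. Math.} 126 (1996).

\bibitem{vDS} J.~F.~van Diejen and J.~V.~Stokman, Multivariable $q$-Racah polynomials, {\it Duke Math. J.} 91 (1998).

\bibitem{DG} J.~J.~Duistermaat and F.~A.~Gr\"unbaum, Differential equations in the spectral parameter, {\it Comm. Math. Phys.} 103 (1986).

\bibitem{FO} V.~Futorny and S.~Ovsienko, Galois orders in skew monoid rings, {\it J. Algebra} 324 (2010).

\bibitem{GI} J.~S.~Geronimo and P.~Iliev, Bispectrality of multivariable Racah--Wilson polynomials, {\it Constr. Approx.} 31 (2010).

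\bibitem{GKV} V.~Ginzburg, M.~Kapranov and E.~Vasserot, Residue construction of Hecke algebras, {\it Adv. Math.} 128 (1997).

\bibitem{Il} P.~Iliev, Bispectral commuting difference operators for multivariable Askey--Wilson polynomials, {\it Trans. Amer. Math. Soc.} 363 (2011).

\bibitem{IT} P.~Iliev and P.~Terwilliger, The Rahman polynomials and the Lie algebra $\mathfrak{sl}_3(\mathbb C)$, {\it Trans. Amer. Math. Soc.} 364 (2012).

\bibitem{IX} P.~Iliev and Y.~Xu, Discrete orthogonal polynomials and difference equations of several variables, {\it Adv. Math.} 212 (2007).

\bibitem{INT} T.~Ito, K.~Nomura and P.~Terwilliger, A classification of sharp tridiagonal pairs, {\it Linear Algebra Appl.} 435 (2011).

\bibitem{ITT} T.~Ito, K.~Tanabe and P.~Terwilliger, Some algebra related to $P$- and $Q$-polynomial association schemes, {\it DIMACS Ser. Discrete Math. Theoret. Comput. Sci.} 56 (2001).

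\bibitem{Ko} T.~H.~Koornwinder, Askey--Wilson polynomials for root systems of type $BC$, {\it Contemp. Math.} 138 (1992).

\bibitem{Leo} D.~A.~Leonard, Orthogonal polynomials, duality and association schemes, {\it SIAM J. Math. Anal.} 13 (1982).

\bibitem{LS} G.~Letzter and J.~V.~Stokman, Macdonald difference operators and Harish-Chandra series, {\it Proc. London Math. Soc.} 97 (2008).

\bibitem{Ok} A.~Okounkov, On Newton interpolation of symmetric functions: a characterization of interpolation Macdonald polynomials, {\it Adv. in Appl. Math.} 20 (1998).

\bibitem{Ry} A.~A.~Ryabchenko, Isomorphisms of Cayley graphs of a free abelian group, {\it Siberian Math. J.} 48 (2007).

\bibitem{Sahi} S.~Sahi, Nonsymmetric Koornwinder polynomials and duality, {\it Ann. of Math.} 150 (1999).

\bibitem{Ter} P.~Terwilliger, Two linear transformations each tridiagonal with respect to an eigenbasis of the other, {\it Linear Algebra Appl.} 330 (2001).

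\bibitem{VZ} L.~Vinet and A.~Zhedanov, Generalized Bochner theorem: characterization of the Askey--Wilson polynomials, {\it J. Comput. Appl. Math.} 211 (2008).

\end{thebibliography}

\end{document}
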